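\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\tth}{\tilde\theta}
\newcommand{\ck}[1]{\|#1\|_{\mathrm{ck}}}
\allowdisplaybreaks

\begin{document}
\title[Couette flow for the Euler-MHD system]{A short proof of the asymptotic stability of Couette flow in a uniform magnetic field for the Euler-MHD system}
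\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhao and Zi on the asymptotic stability of Couette flow in a strong uniform magnetic field, for the 2D MHD equations with resistivity $\mu$ and no viscosity. The proof applies to every non-zero field strength and to Gevrey-$\frac1s$ perturbations, $\frac12<s\le1$, of size $\eps\le c_0\mu^{5/6}$, in place of $c_0\mu$. It gives
\begin{enumerate}
\item scattering of the vorticity, with amplification at most of order $\mu^{-1/3}$;
\item $t^{-2}$ decay of the non-zero modes of the current density;
\item damping of the velocity and of the magnetic field.
\end{enumerate}
No estimate from the existing theory of nonlinear inviscid damping is used. The echoes are controlled by an explicit weight, in an energy that is allowed to grow polynomially. The sharp bounds are then recovered in a weaker norm, where no commutator estimate is needed.
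\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
We study the inviscid, resistive MHD equations on $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, near the steady state
\[
u_s=(y,0)^\top,\qquad b_s=(\alpha,0)^\top .
\]
With resistivity $0<\mu\le1$, the perturbations $u$ of the velocity and $b$ of the magnetic field solve
\begin{equation}\label{pMHD}
\begin{cases}
\pa_tu+y\pa_xu+u^2e_1-\alpha\pa_xb+u\cdot\nabla u-b\cdot\nabla b=-\nabla\Pi,\\
\pa_tb+y\pa_xb-b^2e_1-\alpha\pa_xu+u\cdot\nabla b-b\cdot\nabla u=\mu\Delta b,\\
\operatorname{div}u=\operatorname{div}b=0 .
\end{cases}
\end{equation}
For the vorticity $\om=\pa_xu^2-\pa_yu^1$ and the current density $j=\pa_xb^2-\pa_yb^1$ this gives
\begin{equation}\label{omj}
\begin{cases}
\pa_t\om+y\pa_x\om+u\cdot\nabla\om-b\cdot\nabla j=\alpha\pa_xj,\\
\pa_tj+y\pa_xj+u\cdot\nabla j-b\cdot\nabla\om=\alpha\pa_x\om+\mu\Delta j+2\pa_xb^1+q,\\
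q=2\pa_xb^1(2\pa_xu^2-\om)+2\pa_xu^1(j-2\pa_xb^2).
\end{cases}
\end{equation}
Let $f_0$ be the $x$-average of $f$, let $f_{\ne}=f-f_0$, and put
\[
\|f\|_{\cG^\lm}^2=\sum_{k\in\mathbb Z}\int_{\mathbb R}e^{2\lm(|k|+|\eta|)^s}|\hat f(k,\eta)|^2d\eta,\qquad
\la t\ra=1+t,\qquad N(t)=\min\{\mu^{-\frac13},\la t\ra\}.
\]
The purpose of this paper is to give a simple proof of the following statement, which contains the main theorem of Zhao and Zi \cite{ZZ24}.

\begin{thm}\label{thm}
Let $\frac12<s\le1$, $\lm_0>\lm'>0$ and $\alpha\ne0$. There is $c_0=c_0(\lm_0,\lm',s,\alpha)>0$ with the following property. If $0<\mu\le1$ and the divergence-free initial data satisfy
\begin{equation}\label{initial}
\|(u_{\rm in},b_{\rm in})\|_{L^2}^2+\|(\om_{\rm in},j_{\rm in})\|_{\cG^{\lm_0}}^2\le\eps^2,\qquad 0<\eps\le c_0\mu^{\frac56},
\end{equation}
then \eqref{pMHD} has a unique global Gevrey solution, and the following hold for all $t\ge0$.
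\begin{itemize}
\item (Scattering) Let $\Xi(t,y)=\int_0^tu^1_0(t',y)\,dt'$. There is $\om_\infty\in\cG^{\lm'}$ such that
\begin{equation}\label{scat}
\|\om_\infty\|_{\cG^{\lm'}}\les\eps\mu^{-\frac13},\qquad
\|\om(t,x+ty+\Xi(t,y),y)-\om_\infty\|_{\cG^{\lm'}}\les\frac{\eps\mu^{-\frac43}}{\la t\ra}.
\end{equation}
With $u_\infty=-\pa_y\Delta^{-1}(\om_\infty)_0$, that is, the $L^2$ solution of $\pa_yu_\infty=-(\om_\infty)_0$,
\begin{equation}\label{uinf}
\la t\ra^2\|u^1_0(t)-u_\infty\|_{\cG^{\lm'}}+\|\Xi(t)-tu_\infty\|_{\cG^{\lm'}}\les\eps^2\mu^{-\frac23}.
\end{equation}
\item (Decay) The non-zero modes satisfy
\begin{align}
\label{du}\|u^1_{\ne}\|_{L^2}+\la t\ra\|u^2\|_{L^2}&\les\frac{\eps N(t)}{\la t\ra},\\
\label{db}\|b^1_{\ne}\|_{L^2}+\la t\ra\|b^2\|_{L^2}&\les\frac{\eps N(t)}{\la t\ra}\min\Big\{1,\frac1{\mu\la t\ra^2}\Big\},\\
\label{dj}\|j_{\ne}\|_{L^2}&\les\eps N(t)\min\Big\{1,\frac1{\mu\la t\ra^2}\Big\}.
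\end{align}
\end{itemize}
The implicit constants depend only on $\lm_0,\lm',s$ and $\alpha$.
\end{thm}

\begin{rem}
The choice $\eps=c_0\mu$ gives every assertion of \cite[Theorem 1.1]{ZZ24}. In particular $\Xi=tu_\infty+O(c_0^2\mu^{4/3})$, which implies the error bound $O(c_0^2\mu^{3/4})$ stated there. Two hypotheses of \cite{ZZ24} are not needed: that $|\alpha|$ be large, and that $y\om_{\rm in}$ and $yj_{\rm in}$ be integrable. We do not claim that the exponent $\frac56$ is optimal.
\end{rem}

\subsection{Known results}
\subsubsection{Stability of shear flows}
For the Euler equations, nonlinear inviscid damping near Couette flow is due to Bedrossian and Masmoudi \cite{BM15}. Deng and Masmoudi \cite{DM23} showed that echoes cause instability when $s<\frac12$. The theory was extended to a channel and to monotone shear flows in \cite{IJ20,IJ23,MZ24}, and to perturbations reaching the boundary in \cite{HIZ26}. These stability proofs rest on the weight of \cite{BM15}, or on refinements of it, which is constructed one resonant time interval after another. Simpler arguments are known for neighbouring problems: see \cite{GNR21} for Landau damping, \cite{WZ23} for the Navier--Stokes equations, and \cite{Dol19} for Euler perturbations whose horizontal mean is assumed to vanish for all time.

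\subsubsection{Couette flow in a uniform magnetic field}
With both viscosity and resistivity there are stability thresholds in Sobolev spaces; see for instance \cite{Liss20,Dol24,Kno24a,WYZ26}. The ideal and non-resistive systems are studied over long time intervals in \cite{Kno24b,DKZ24}. For \eqref{pMHD}, Knobel and Zillinger \cite{KZ23} showed that echoes persist in spite of the resistivity. The only earlier proof of nonlinear asymptotic stability for \eqref{pMHD} that we know is the one in \cite{ZZ24}. It imports the weight of \cite{BM15} together with its transport, reaction, elliptic and coordinate estimates. It then adds three further multipliers, their commutator estimates, and an energy estimate for the auxiliary unknown $\mu\Delta j+(\alpha+b_0^1)\pa_x\om$.

\subsection{Ideas of the proof}
Several ideas are taken from earlier work. From \cite{BM15} come the change of coordinates (slightly modified), the decreasing weight that favours the resonant mode, the stronger weight on the coefficients, and the division into transport and reaction and into lossy and precise elliptic estimates. From \cite{ZZ24} come the cross term between $\om$ and $j$, the balance $\mu\Delta j\approx-\alpha\pa_x\om$, and the use of the resulting decay of $j_{\ne}$ against the rough coefficient in the diffusion. The simplification has three sources.

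First, we separate regularity from size. For the top-order energy we prove only a bound $\eps^2\la t\ra^C$. Errors of relative size $1/t$ are then harmless, and no multiplier has to depend on $\mu$. The sharp bounds are proved in a norm that is weaker by a factor $e^{-|\xi|^{1/2}}$. There a loss of derivatives costs only a small power of $t$, so product estimates suffice and the stretching term can be replaced by $2j_{\ne}/\la t\ra$. Pairing a growing high norm with a bounded low norm is a classical device; see for example \cite{GT13}.

Second, the weight is explicit. Let $d(t,z)=\min_{l\ge1}(l+|z-lt|)$, the least size of the sheared gradient on the non-zero modes with vertical frequency $z$. The weight is the exponential of a multiple of $\int_0^z d(t,\zeta)^{-1}d\zeta$. The set $\{z:d(t,z)<r\}$ has measure at most $r^2$, so this integral is $\frac12$-H\"older in $z$; this is where $s>\frac12$ comes from. The time derivative is found by scaling. No resonant intervals appear.

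Third, we recover the velocity from the first-order div--curl system, so the second derivative of the coordinate change never enters the elliptic estimates. Velocity-level unknowns are also used, in linear coordinates, in \cite{Dol24,Kno24a}.

Finally, the terms containing $b^1_0$ are absorbed directly by the resistivity. This requires the amplified size $\eps\mu^{-1/3}$ to be small compared with $\mu^{1/2}$, which explains \eqref{initial}.

\subsection{Notations and conventions}
\begin{enumerate}
\item We write $\tau=1+t$. Frequencies are $\xi=(k,\eta)$, $\xi'=(k',\eta')$, $\xi''=(k'',\eta'')$, with $|\xi|=|k|+|\eta|$ and $\la\xi\ra=1+|\xi|$. A symbol and its Fourier multiplier have the same name.
\item $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the norm and inner product of $L^2(\mathbb T\times\mathbb R)$.
\item The constants $C,c>0$ and those in $\les$ depend only on $\lm_0,\lm',s,\alpha$. They do not depend on $t,\mu,\eps$, or on the parameters $R,\kappa$ introduced below.
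\item A positive symbol $\nu$ is \emph{tempered} if $\nu(t,\xi)\le C\la\xi-\xi'\ra^C\nu(t,\xi')$ for all $t,\xi,\xi'$. It is \emph{$Y$-tempered} if this holds whenever $k=k'$. Both classes are closed under products and real powers.
\item A \emph{Gevrey solution} is one for which $(u,b)(t,x+ty,y)$ is, on each compact time interval, $C^1$ with values in some $\cG^\lm$, $\lm>0$. Time derivatives of Lipschitz functions are taken almost everywhere.
\end{enumerate}

\section{Change of coordinates and the multipliers}
\subsection{Nonlinear coordinate transform}
Set
\[
h=\Xi/\tau,\qquad Y=y+h(t,y),\qquad X=x-tY .
\]
In \cite{BM15} one divides by $t$; dividing by $\tau$ makes the transform the identity at $t=0$. As long as $\|\pa_yh\|_{L^\infty}<\frac12$ it is a diffeomorphism, and the $L^2$ norms in the two coordinate systems are comparable. Let $\Om,J,U,B,Q$ be $\om,j,u,b,q$ in the new variables. We also regard
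\[
a=\pa_yY,\qquad\theta=a-1,\qquad\tth=a^{-1}-1,\qquad g=\pa_tY,\qquad G=\tau^2g,\qquad F=\pa_tu^1_0
\]
as functions of $(t,Y)$, the derivatives being taken in the variables $(t,y)$. With $\pa_Y^L=\pa_Y-t\pa_X$, the operator $\pa_y$ becomes $a\pa^L_Y$ and $\Delta$ becomes $\Delta_t=\pa_X^2+(a\pa_Y^L)^2$. We write $\nabla_L=(\pa_X,\pa^L_Y)$ and $\Delta_L=\nabla_L\cdot\nabla_L$.

From $\pa_t(\tau h)=u^1_0$ we get
\begin{equation}\label{hg}
h+\tau g=U^1_0,
\end{equation}
so $\pa_t+(y+u^1_0)\pa_x$ becomes $\pa_t+g(\pa_X+\pa_Y)$. Since $u_0^2=b^2_0=0$, the stream functions of the non-zero modes are $\Psi=\pa_X^{-1}U^2$ and $\Phi=\pa_X^{-1}B^2$. The operator $u_{\ne}\cdot\nabla$ becomes $a\nabla^\perp\Psi\cdot\nabla$, where now $\nabla=(\pa_X,\pa_Y)$ and $\nabla^\perp=(-\pa_Y,\pa_X)$. Hence \eqref{omj} reads
\begin{equation}\label{OMJ}
\begin{cases}
\pa_t\Om+V\cdot\nabla\Om-S\cdot\nabla J=(\alpha+B^1_0)\pa_XJ,\\
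\pa_tJ+V\cdot\nabla J-S\cdot\nabla\Om=(\alpha+B_0^1)\pa_X\Om+\mu\Delta_tJ+2\pa_XB^1+Q,\\
V=a\nabla^\perp\Psi+(g,g),\qquad S=a\nabla^\perp\Phi,\\
Q=2\pa_XB^1(2\pa_XU^2-\Om)+2\pa_XU^1(J-2\pa_XB^2).
\end{cases}
\end{equation}
Differentiating \eqref{hg} in $y$ and in $t$, and averaging the first equation of \eqref{pMHD}, gives
\begin{equation}\label{coor}
\begin{cases}
\pa_t\theta+g\pa_Y\theta=a\pa_Yg=-(\theta+\Om_0)/\tau,\\
\pa_tG+g\pa_YG=\tau F,\qquad F=a\big(\nabla^\perp\Phi\cdot\nabla B^1_{\ne}-\nabla^\perp\Psi\cdot\nabla U^1_{\ne}\big)_0 .
\end{cases}
\end{equation}
At $t=0$ we have $\theta=0$ and $G=u^1_0$.

\subsection{The multipliers}
Fix $\beta=\frac13(s-\frac12)$ and $\gamma=\frac13(\lm_0-\lm')$. For $R\ge1$ let
\[
\lm(t)=\lm'+\gamma+\gamma\tau^{-\beta},\qquad\Lambda(\xi)=\min\{|\xi|^s,R|\xi|^{\frac12+2\beta}\}.
\]
The only role of $R$ is to make all our norms finite for every Gevrey solution; at the end we let $R\to\infty$. With $z=\max\{|k|,|\eta|\}$, define
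\begin{gather*}
p=|k|+|\eta-kt|,\qquad d(t,z)=\min_{l=1,2,\dots}(l+|z-lt|),\qquad W=\int_0^z\frac{d\zeta}{d(t,\zeta)},\\
m=1+\frac{t|k|}p,\qquad M=3+\frac z{d(t,z)},\qquad\rho=\frac M\tau+\frac{|\dot\lm|\Lambda}{16},
\end{gather*}
where $m=1$ if $k=0$. The high multiplier, the low multiplier and an auxiliary symbol are
\[
A=e^{\lm\Lambda+36|\xi|^{1/2}+8W},\qquad\cA=e^{\lm\Lambda+35|\xi|^{1/2}},\qquad\Gamma=e^{\lm\Lambda+34|\xi|^{1/2}}.
\]
All these symbols are even in $\xi$. The next lemma, proved in Appendix \ref{appA}, lists the properties we need.

\begin{lem}\label{lem-mult}
The symbols $M$ and $\rho$ are tempered, $m$ and $1+p$ are $Y$-tempered, and
\begin{equation}\label{basic}
\tau|k|\le p+|\eta|,\qquad\max\{\tau|k|,|\xi|\}\le pm,\qquad1\le m\le M\le\tau\rho .
\end{equation}
Let $n\in\{m,M\}$ and $\xi=\xi'+\xi''$. Then
\begin{equation}\label{dtA}
\pa_t\log(nA)\le-7\rho+C/\tau .
\end{equation}
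If $|\xi''|\le|\xi'|$, then
\begin{gather}
\label{ratio}A(\xi)\le A(\xi')\Gamma(\xi''),\qquad\cA(\xi)\le\cA(\xi')\Gamma(\xi''),\\
\label{comm}|\xi'|\,|(nA)(\xi)-(nA)(\xi')|\les\tau^2(\rho nA)(\xi')\,\la\xi''\ra^3\Gamma(\xi'').
\end{gather}
If $k'\ne0$, then, whatever the sizes of $\xi'$ and $\xi''$,
\begin{equation}\label{sep}
m(\xi)m(\xi'')\les\la k''\ra\la\xi'\ra^4M(\xi).
\end{equation}
\end{lem}

We use the norms
\[
\|f\|_\sigma=\|\la\xi\ra^\sigma\cA f\|,\qquad\|f\|_*=\|f\|_{-5},\qquad\ck f=\|\rho^{\frac12}Af\|,
\]
and write $\la\cdot,\cdot\ra_\sigma$ for the inner product of $\|\cdot\|_\sigma$. Since $\cA=e^{|\xi|^{1/2}}\Gamma$, for each fixed $L$ we have
\begin{equation}\label{L1}
\|\la\xi\ra^L\Gamma\hat f\|_{L^1\cap L^2}\les_L\|f\|_* .
\end{equation}

\begin{lem}[Products]\label{lem-prod}
If $-5\le\sigma\le0$ and $\nu$ is tempered, then
\begin{align}
\label{P1}\|f_1f_2\|_\sigma&\les\|f_1\|_\sigma\|f_2\|_\sigma,\\
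\label{P2}\|\nu A(f_1f_2)\|&\les\|f_1\|_*\|\nu Af_2\|+\|\nu Af_1\|\|f_2\|_* .
\end{align}
Suppose instead that $\nu$ is $Y$-tempered, that $\nu'$ is tempered, and that $\nu\les\la k\ra\nu'$ on the $X$-modes present in $f$. Then for $\varphi=\varphi(Y)$,
\begin{equation}\label{P3}
\|\nu A(\varphi f)\|\les\|\varphi\|_*\|\nu Af\|+\|\nu'A\varphi\|\|f\|_* .
\end{equation}
\end{lem}
\begin{proof}
Split the convolution according to which factor has the larger frequency. By \eqref{ratio} and temperedness, the weight can be moved onto that factor at the cost of $\la\cdot\ra^C\Gamma$ on the other one. In \eqref{P3}, when $\varphi$ has the larger frequency, first replace $\nu$ by $\la k\ra\nu'$ and note that $k$ is the $X$-frequency of $f$. Now apply Young's inequality and \eqref{L1}.
\end{proof}

\section{Outline of the proof}
\subsection{The bootstrap hypothesis}
Let $Z=(\Om,J,\theta,G)$. We use three energies, the first of which is computed in the original coordinates:
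\[
E_0=\|(u,b,\tau^2\pa_th)\|^2_{L^2_{x,y}},\qquad
\cE=E_0+\|Z\|_0^2,\qquad
E=E_0+\|mA(\Om,J)\|^2+\|MA\theta\|^2 .
\]
The Cauchy--Kovalevskaya term and the two dissipation terms are
\[
D^2=\frac{E_0}\tau+\ck{m(\Om,J)}^2+\ck{M\theta}^2,\qquad H=\|(1+p)mAJ\|,\qquad H_0=\|(1+p)J\|_0 .
\]
Note that $E\le\tau D^2$. Also $E(0)+\cE(0)\les\eps^2$, because $\lm(0)<\lm_0$, $s>\frac12$, and at $t=0$ we have $m=1$ and $W=\log(1+z)$.

For a small constant $\kappa\in(0,1)$, the bootstrap hypothesis is
\begin{equation}\label{hyp}
\cN(t):=\cE^{\frac12}+\Big(\mu\int_0^tH_0^2\,dt'\Big)^{\frac12}+\mu\tau^2\|J_{\ne}\|_{-3}\le\delta:=\kappa\mu^{\frac12}.
\end{equation}
Nothing is assumed about the size of $E$.

\begin{prop}\label{prop-main}
There is $\kappa=\kappa(\lm_0,\lm',s,\alpha)>0$ with the following property. If a Gevrey solution with data as in \eqref{initial} satisfies $\|\theta\|_{L^\infty}<\frac12$ and \eqref{hyp} on $[0,T]$, then $\cN(t)\les\eps N(t)$ on $[0,T]$.
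\end{prop}

The proof occupies Sections \ref{sec-ell}--\ref{sec-low}. There, and in the next lemma, the hypotheses of the proposition are in force and $\kappa$ is sufficiently small.

\subsection{Estimates following from the bootstrap hypothesis}
\begin{lem}
For tempered $\nu$,
\begin{gather}
\label{coef}\|(\tth,U^1_0,B^1_0)\|_0\les\delta,\qquad\|\nu A\tth\|\les\|\nu A\theta\|,\qquad\tau\|J_{\ne}\|_{-3}\le\kappa,\\
\label{zero}\ck{MB^1_0}+\tau\ck g\les D,\qquad\|AZ\|\les\tau E^{\frac12}.
\end{gather}
In particular, multiplication by $a^{\pm1}$ is bounded in $\|\cdot\|_\sigma$ for $-5\le\sigma\le0$.
\end{lem}
\begin{proof}
The Neumann series and \eqref{P1} give $\|\tth\|_0\les\delta$. From $\tth=-\theta-\theta\tth$ and \eqref{P2} we get $\|\nu A\tth\|\les\|\nu A\theta\|+\delta\|\nu A\tth\|$, and the last term is absorbed. (Only finitely many $\nu$ will be used.) By \eqref{hyp}, $\|J_{\ne}\|_{-3}$ is at most the geometric mean of $\delta$ and $\delta/(\mu\tau^2)$, which is $\kappa/\tau$.

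It remains to treat $U^1_0$, $B^1_0$ and $G=\tau^2g$. On $\{k=0,|\eta|\le1\}$ the symbols $A,\cA,M,\tau\rho$ are comparable to $1$, so these frequencies are controlled by $E_0$. For $k=0$ and $|\eta|\ge1$ we have $M\le4|\eta|$, and we apply \eqref{P1} and \eqref{P2} to
\[
\pa_YU^1_0=-(1+\tth)\Om_0,\qquad\pa_YB^1_0=-(1+\tth)J_0,\qquad\pa_YG=-\tau(1+\tth)(\theta+\Om_0).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
We deduce Theorem \ref{thm} from Proposition \ref{prop-main}, the elliptic Lemma \ref{lem-lossy}, and the general facts on Gevrey spaces in Appendix \ref{appB}.

Let $[0,T^*)$ be the maximal interval on which the Gevrey solution exists and $\|\theta\|_{L^\infty}<\frac12$. For each $R$, the function $\cN$ is finite and continuous there, and $\cN(0)\les\eps$. Since $\eps N(t)\le c_0\mu^{1/2}$, Proposition \ref{prop-main} improves \eqref{hyp} by a factor $2$ if $c_0$ is small. Hence $\cN\les\eps N$ on $[0,T^*)$, uniformly in $R$, and $\|\theta\|_{L^\infty}\le\frac14$. By monotone convergence, a bound on $\|f\|_*$ that is uniform in $R$ is a bound on $\|f\|_{\cG^{\lm'+\gamma}}$.

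For a function $f(t,X,Y)$ put $f^\sharp(t,x,y)=f(t,x+h(t,y),y+h(t,y))$, so that
\[
\Om^\sharp(t,x,y)=\om(t,x+ty+\Xi(t,y),y).
\]
The map $(x,y)\mapsto(x+h,y+h)$ is the inverse of $\mathrm{id}-(h,h)$, where now $h$ is a function of $Y$. By \eqref{hg} and \eqref{coef} this function has $\|h\|_0\les\delta$. Lemma \ref{lem-comp} therefore gives
\begin{equation}\label{sharp}
\|f^\sharp\|_{\cG^{\lm'}}\les\|f\|_{\cG^{\lm'+\gamma}}.
\end{equation}
By \eqref{coef} and \eqref{lossy}, $U^\sharp$, $B^\sharp$ and $h(t,y)$ are thus bounded in $\cG^{\lm'}$. If $T^*$ were finite, $(u,b)=(U^\sharp,B^\sharp)(t,x-ty-\tau h,y)$ would stay bounded in a fixed Gevrey space, and Lemma \ref{lem-local} would continue the solution past $T^*$. So $T^*=\infty$.

The bound on $\cN$ contains \eqref{dj}. Together with \eqref{lossy} for $\sigma=-3$ it gives \eqref{du} and \eqref{db}. Next, by \eqref{OMJ},
\[
\pa_t(\Om^\sharp)=\big((\alpha+B^1_0)\pa_XJ+S\cdot\nabla J-a\nabla^\perp\Psi\cdot\nabla\Om\big)^\sharp,\qquad\pa_tu^1_0=F^\sharp .
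\]
Using \eqref{sharp}, \eqref{P1}, \eqref{VS} and the bound on $\cN$, we obtain
\[
\|\Om^\sharp\|_{\cG^{\lm'}}\les\eps\mu^{-\frac13},\qquad
\|\pa_t(\Om^\sharp)\|_{\cG^{\lm'}}\les\eps\mu^{-\frac43}\tau^{-2},\qquad
\|\pa_tu^1_0\|_{\cG^{\lm'}}\les\eps^2\mu^{-\frac23}\tau^{-3}.
\]
Thus $\Om^\sharp$ and $u^1_0$ have limits $\om_\infty$ and $u_\infty$ in $\cG^{\lm'}$, and integration in time gives \eqref{scat} and \eqref{uinf}. Passing to the limit in $\pa_yu^1_0=-(\Om^\sharp)_0$ identifies $u_\infty$. This proves Theorem \ref{thm}.\qed

\section{Elliptic estimates}\label{sec-ell}
Dividing the equations $\operatorname{div}u=0$ and $\operatorname{curl}u=\om$ by $a$ gives
\[
\pa_XU^1+\pa^L_YU^2=-\tth\pa_XU^1,\qquad\pa_XU^2-\pa_Y^LU^1=a^{-1}\Om-\tth\pa_XU^2 .
\]
Hence, pointwise in frequency and with the Euclidean norm on vectors,
\begin{equation}\label{divcurl}
p|\hat U|\le\sqrt2\,\big(|\widehat{a^{-1}\Om}|+|\widehat{\tth\pa_XU}|\big),\qquad
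p|\widehat{U^2}|=|\widehat{\pa_XU^2}|+|\widehat{a^{-1}\pa_XU^1}| .
\end{equation}
The same relations hold for $(B,J)$.

\subsection{Lossy elliptic estimate}
\begin{lem}\label{lem-lossy}
For $-3\le\sigma\le0$,
\begin{equation}\label{lossy}
\|U_{\ne}\|_\sigma+\tau\|\pa_XU\|_{\sigma-1}+\tau^2\|U^2\|_{\sigma-2}\les\|\Om_{\ne}\|_\sigma,
\end{equation}
and likewise for $(B,J)$. Moreover,
\begin{gather}
\label{VS}\|(\nabla\Psi,V,S,g)\|_{-3}\les\tau^{-2}\|Z\|_0,\qquad\|F\|_{-3}\les\tau^{-3}\|(\Om,J)\|_0^2,\\
\label{E0}\frac d{dt}E_0+2\mu\|j\|^2\le C\tau^{-2}\|(\Om,J)\|^2_0 .
\end{gather}
\end{lem}
\begin{proof}
By \eqref{divcurl} and \eqref{P1}, $\|pU_{\ne}\|_\sigma\les\|\Om_{\ne}\|_\sigma+\delta\|\pa_XU\|_\sigma$, and the last term is absorbed. Also $\|pU^2\|_{\sigma-1}\les\|\pa_XU\|_{\sigma-1}$. Since $\tau|k|\le p\la\xi\ra$, this proves \eqref{lossy}. Then \eqref{VS} follows from \eqref{P1}. Finally, in the original coordinates,
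\[
\frac12\frac d{dt}\|(u,b)\|^2+\mu\|j\|^2=\int(b^1_{\ne}b^2-u^1_{\ne}u^2)\,dxdy,\qquad\pa_t(\tau^2\pa_th)=\tau\pa_tu^1_0 .
\]
So \eqref{E0} follows from \eqref{lossy}, \eqref{VS} and $E_0\le1$.
\end{proof}

\subsection{Precision elliptic control}
\begin{lem}
For $v\in\{V,S,(0,g)\}$,
\begin{equation}\label{prec}
\max\{\ck{\pa_XU},\ck{\pa_XB}\}\le\frac{2D}\tau,\qquad
\ck{\la k\ra m^{-1}v^1}+\ck{v^2}\les\frac D\tau .
\end{equation}
\end{lem}
\begin{proof}
Multiply the first relation in \eqref{divcurl} by $\tau|k|/p\le\min\{m,\tau\}$. By \eqref{P3} and \eqref{coef},
\begin{align*}
\tau\ck{\pa_XU}&\le\sqrt2\,\big(\ck{m\Om}+\ck{m(\tth\Om)}+\tau\ck{\tth\pa_XU}\big)\\
&\le(\sqrt2+C\delta)D+C\delta\tau\ck{\pa_XU}+C\ck{M\theta}\big(\|\Om\|_*+\tau\|\pa_XU\|_*\big).
\end{align*}
The last bracket is $O(\delta)$ by \eqref{lossy}, so $\tau\ck{\pa_XU}\le2D$. The second relation in \eqref{divcurl} and \eqref{P2} then give $\ck{pU^2}\les D/\tau$. Since $|\xi|\le pm$ and $\Psi=\pa_X^{-1}U^2$,
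\[
\ck{\la k\ra m^{-1}\pa_Y\Psi}+\ck{\pa_X\Psi}\les\ck{pU^2}\les D/\tau .
\]
By \eqref{P3} with $\nu'=\rho^{1/2}$, multiplying $\nabla\Psi$ by $a$ adds at most $C\delta D/\tau+C\ck\theta\|\nabla\Psi\|_*\les D/\tau$. The contribution of $g$ is bounded by \eqref{zero}. The proof for $B$ and $S$ is the same.
\end{proof}

\section{Main energy estimates}\label{sec-high}
\begin{prop}\label{prop-high}
On $[0,T]$ we have $E(t)\les\eps^2\tau^C$.
\end{prop}

We differentiate $E$ using \eqref{OMJ}, \eqref{coor}, \eqref{dtA} and \eqref{E0}. The terms containing $\alpha$ cancel. Also $H\les\|\nabla_LmAJ\|+\|j\|$, because $p<1$ only when $k=0$ and $|\eta|<1$. Therefore
\begin{equation}\label{dE}
\frac12\frac d{dt}E+7D^2+c\mu H^2\le\frac C\tau E+\mathbf{SE}+\mathbf{DE}+\mathbf{ZM}+\mathbf{TR},
\end{equation}
where
\begin{align*}
\mathbf{SE}&=\la mA(2\pa_XB^1+Q),mAJ\ra-\tau^{-1}\la MA\Om_0,MA\theta\ra,\\
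\mathbf{DE}&=\mu\la mA(\Delta_t-\Delta_L)J,mAJ\ra,\\
\mathbf{ZM}&=\la mA(B^1_0\pa_X\Om),mAJ\ra+\la mA(B^1_0\pa_XJ),mA\Om\ra,\\
\mathbf{TR}&=\la mA(S\cdot\nabla J-V\cdot\nabla\Om),mA\Om\ra+\la mA(S\cdot\nabla\Om-V\cdot\nabla J),mAJ\ra\\
&\quad-\la MA(g\pa_Y\theta),MA\theta\ra .
\end{align*}
Two consequences of \eqref{basic} will be used repeatedly:
\begin{equation}\label{rho}
\rho^{-\frac12}m\le\rho^{-\frac12}M\le\tau\rho^{\frac12},\qquad
\frac1p\le\frac{|k|}p\le\min\{1,\rho\}\le\rho^{\frac12}\quad(k\ne0).
\end{equation}

\subsection{Stretch and source errors}
By \eqref{P2}, \eqref{lossy} and \eqref{prec}, $\ck Q\les\delta D/\tau$. Hence, by \eqref{rho} and \eqref{prec},
\begin{equation}\label{SE}
\mathbf{SE}\le\tau\ck{2\pa_XB^1+Q}\ck{mJ}+\ck{\Om_0}\ck{M\theta}\le(5+C\delta)D^2 .
\end{equation}

\subsection{Dissipation errors}
Let $K=a\pa^L_YJ$. Then $(\Delta_t-\Delta_L)J=\pa_Y^L(\theta\pa^L_YJ)+\theta\pa^L_YK$, so
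\[
\mathbf{DE}\le\mu H\big(\|mA(\theta\pa^L_YJ)\|+\|(1+p)^{-1}mA(\theta\pa^L_YK)\|\big).
\]
By \eqref{P3} with $\nu'=M$, the first norm is $\les\delta H+E^{1/2}H_0$. In particular $\|mAK\|\les H+E^{1/2}H_0$. For the second norm we use \eqref{P3} with $\nu'=M$ on the zero mode of $K$, and with $\nu'=\rho^{1/2}M$ on the other modes, as \eqref{rho} allows. This bounds it by a constant times
\[
\delta\|mAK\|+E^{\frac12}\|\pa_YK_0\|_*+D\|\pa^L_YK_{\ne}\|_* .
\]
Here $\|\pa_YK_0\|_*\les H_0$. Since $p\le\tau|\xi|$, hypothesis \eqref{hyp} gives $\|\pa^L_YK_{\ne}\|_*\les\tau^2\|J_{\ne}\|_{-3}\le\delta/\mu$. Therefore
\begin{equation}\label{DE}
\mathbf{DE}\les\delta\mu H^2+\mu HH_0E^{\frac12}+\delta HD .
\end{equation}

\subsection{The zero mode of the magnetic field}
We apply \eqref{P3}, first with $\nu'=\rho^{1/2}M$ and then with $\nu'=\tau\rho^{1/2}$. By \eqref{rho}, \eqref{coef} and \eqref{zero},
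\begin{align*}
\|(1+p)^{-1}mA(B^1_0\pa_X\Om)\|&\les\delta\ck{m\Om}+\ck{MB^1_0}\|\pa_X\Om\|_*\les\delta D,\\
\|\rho^{-\frac12}mA(B^1_0\pa_XJ)\|&\les\delta H+\tau\ck{B^1_0}\|\pa_XJ\|_*\les\delta H+\kappa D .
\end{align*}
Consequently
\begin{equation}\label{ZM}
\mathbf{ZM}\les\delta HD+\kappa D^2 .
\end{equation}

\subsection{Transport and reaction}
\begin{lem}\label{lem-tr}
Let either $n=m$, $v\in\{V,S\}$ and $f\in\{\Om,J\}$, or $n=M$, $v=(0,g)$ and $f=\theta$. Then
\[
\|\rho^{-\frac12}[nA,v\cdot\nabla]f\|\les\delta D .
\]
\end{lem}
\begin{proof}
Up to a constant, the Fourier transform of the function to be estimated is bounded by the integral over $\xi'+\xi''=\xi$ of
\[
\rho^{-\frac12}(\xi)\,|(nA)(\xi)-(nA)(\xi')|\,|\hat v(\xi'')\cdot\xi'|\,|\hat f(\xi')| .
\]
In each case below we finish with Young's inequality and \eqref{L1}. Recall that $\|v\|_*\les\delta\tau^{-2}$ by \eqref{VS}.

\emph{Transport: $|\xi''|\le|\xi'|$.} By \eqref{comm} and the temperedness of $\rho$, this region contributes at most $C\tau^2\|v\|_*\ck{nf}\les\delta D$.

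\emph{Reaction: $|\xi''|>|\xi'|$.} We estimate the two terms of the difference separately. For $(nA)(\xi')$ we use $|\xi'|\le|\xi''|$ and $\rho^{-1/2}(\xi)\le\tau\rho^{1/2}(\xi')$, which holds because $\rho\ge1/\tau$. This gives $C\tau\|v\|_*\ck{nf}\les\delta D$.

For $(nA)(\xi)$ we have, by \eqref{rho} and \eqref{ratio},
\[
(\rho^{-\frac12}nA)(\xi)\les\tau\,\frac{n(\xi)}{M(\xi)}\,(\rho^{\frac12}A)(\xi'')\,\la\xi'\ra^C\Gamma(\xi').
\]
In the term $\hat v^2(\xi'')\eta'$ we use $n\le M$. The term $\hat v^1(\xi'')k'$ is present only if $n=m$ and $k'\ne0$, and then $n(\xi)/M(\xi)\les\la\xi'\ra^4\la k''\ra/m(\xi'')$ by \eqref{sep}. The contribution is thus at most
\[
C\tau\big(\ck{v^2}+\ck{\la k\ra m^{-1}v^1}\big)\|f\|_*,
\]
which is $\les\delta D$ by \eqref{prec}.
\end{proof}

Commute $nA$ past the vector fields in $\mathbf{TR}$. The commutators contribute $O(\delta D^2)$ by Lemma \ref{lem-tr}. The remaining terms are integrated by parts, the two containing $S$ being taken together. This gives
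\begin{equation}\label{TR}
\mathbf{TR}\les\delta D^2+\|\nabla(V,S,g)\|_{L^\infty}E\les\delta D^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-high}]
Insert \eqref{SE}--\eqref{TR} into \eqref{dE}, and note that $\delta HD\le\kappa(\mu H^2+D^2)$. For small $\kappa$, Young's inequality leaves
\[
\frac d{dt}E\le C\Big(\frac1\tau+\mu H_0^2\Big)E .
\]
Since $\mu\int_0^tH_0^2\,dt'\le1$ by \eqref{hyp}, Gr\"onwall's lemma completes the proof.
\end{proof}

\section{Low norm energy estimates}\label{sec-low}
We have $\cA\le e^{-|\xi|^{1/2}}A$, and $\|AZ\|\les\eps\tau^C$ by \eqref{zero} and Proposition \ref{prop-high}. Splitting the frequencies at $\la\xi\ra=\tau^{1/12}$ gives $\|Z\|_3\les\tau^{1/4}\|Z\|_0+\eps$. Hence
\begin{equation}\label{interp}
\tau^{-2}\|Z\|_3^2\les\tau^{-\frac32}(\cE+\eps^2).
\end{equation}
This is our only use of Section \ref{sec-high}. It allows us to measure errors in $\|\cdot\|_{-3}$ and pair them with $\|Z\|_3$.

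\subsection{The reduced system}
Write \eqref{OMJ} as
\begin{equation}\label{red}
\pa_t\Om=\alpha\pa_XJ+\mathcal R_1,\qquad
\pa_tJ=\alpha\pa_X\Om+\frac2\tau J_{\ne}+\mu\Delta_tJ+\pa_XP+\mathcal R_2,
\end{equation}
where $P=B^1_0\Om+2J_0U^1_{\ne}$.

\begin{lem}
We have
\begin{gather}
\label{rem}\|P\|_0\les\delta\|Z\|_0,\qquad\|(\mathcal R_1,\mathcal R_2,\pa_t\theta,\pa_tG)\|_{-3}\les\tau^{-2}\|Z\|_0+\delta\|J_{\ne}\|_0,\\
\label{coer}\la\Delta_tf,f\ra_\sigma\le-\tfrac14\|pf\|_\sigma^2+C\delta\|f\|^2_{\sigma+1}\qquad(-3\le\sigma\le0),\\
\label{mix}\tau\|\pa_XJ\|_0+\|J\|_1\les H_0+\tau^{-1}\|Z\|_3 .
\end{gather}
\end{lem}
\begin{proof}
The bound on $P$ follows from \eqref{P1}, \eqref{coef} and \eqref{lossy}. The remainders are
\begin{align*}
\mathcal R_1&=S\cdot\nabla J-V\cdot\nabla\Om+B^1_0\pa_XJ,\\
\mathcal R_2&=S\cdot\nabla\Om-V\cdot\nabla J+(Q-2J_0\pa_XU^1)+\tfrac2\tau(\tau\pa_XB^1-J_{\ne}).
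\end{align*}
By \eqref{VS}, the terms containing $V$ or $S$ are $O(\tau^{-2}\|Z\|_0)$ in $\|\cdot\|_{-3}$. So are $\pa_t\theta=a\pa_Yg-g\pa_Y\theta$ and $\pa_tG=\tau F-g\pa_YG$. The term $B^1_0\pa_XJ$ and each term of $Q-2J_0\pa_XU^1$ contain a factor $\pa_XJ$, $J_{\ne}$ or $\pa_XB$, so they are $O(\delta\|J_{\ne}\|_0)$. For the last term of $\mathcal R_2$, the relation $J=\pa_XB^2-a\pa^L_YB^1$ gives
\[
\tau\pa_XB^1-J_{\ne}=\tth J_{\ne}-a^{-1}\pa_XB^2+(\pa_X+\pa_Y)B^1_{\ne},
\]
which is $O((\delta+\tau^{-1})\|J_{\ne}\|_0)$ in $\|\cdot\|_{-3}$ by \eqref{lossy}. This proves \eqref{rem}.

Next, $\Delta_tf=\Delta_Lf+\pa_Y^L((a^2-1)\pa^L_Yf)-a\pa_Y\theta\,\pa^L_Yf$. We apply \eqref{P1} with index $\sigma$ to the first product and with index $\sigma-1$ to the second. This gives
\[
\la\Delta_tf,f\ra_\sigma\le-(1-C\delta)\|\nabla_Lf\|_\sigma^2+C\delta\|\nabla_Lf\|_\sigma\|f\|_{\sigma+1},
\]
and \eqref{coer} follows from $\|pf\|_\sigma^2\le2\|\nabla_Lf\|^2_\sigma$.

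Finally, if $p\ge|\eta|$, then $\tau|k|+|\xi|\le4p$. If $p<|\eta|$, then $k\ne0$ and $\tau\le\tau|k|\le2|\eta|$. In both cases $\tau|k|+\la\xi\ra\les1+p+\la\xi\ra^2/\tau$, which proves \eqref{mix}.
\end{proof}

\subsection{The $\mu^{-1/3}$ amplification}
We differentiate $\cE$ using \eqref{E0} and \eqref{red}--\eqref{coer}, and move $\pa_X$ from $P$ onto $J$. As before, $H_0\les\|pJ\|_0+\|j\|$. The errors are bounded by
\[
\tau^{-2}\|Z\|_3^2+\delta\|\pa_XJ\|_0\|Z\|_3+\mu\delta\|J\|_1^2\les\kappa\mu H_0^2+\tau^{-2}\|Z\|_3^2,
\]
where we used \eqref{mix} and $\delta=\kappa\mu^{1/2}$. With \eqref{interp} this gives
\begin{equation}\label{low}
\frac d{dt}\cE+c\mu H_0^2+2|\dot\lm|\,\|\Lambda^{\frac12}Z\|_0^2\le\frac4\tau\|J_{\ne}\|_0^2+C\tau^{-\frac32}(\cE+\eps^2).
\end{equation}
Let $\tau_0=1+2/|\alpha|$ and $\tau_1=C_1\mu^{-1/3}$, where the constant $C_1\ge\tau_0$ is fixed in Case 3. We claim that
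\begin{equation}\label{amp}
\cE(t)+\mu\int_0^tH_0^2\,dt'\les\eps^2N(t)^2 .
\end{equation}

\noindent{\bf Case 1: $\tau\le\tau_0$.} Apply Gr\"onwall's lemma to \eqref{low}.

\noindent{\bf Case 2: $\tau_0\le\tau\le\tau_1$.} We use the cross term
\[
\cC=\frac2{\alpha\tau}\la\pa_X^{-1}\Om_{\ne},J_{\ne}\ra_0,\qquad|\cC|\le\frac{\cE}{|\alpha|\tau}\le\frac\cE2 .
\]
In this range $\delta+\mu\tau^2\les\tau^{-1}$. Since $\|\Delta_tJ\|_{-3}\les\tau^2\|J\|_0$, \eqref{red} and \eqref{rem} give
\[
\|\pa_t\Om-\alpha\pa_XJ\|_{-3}+\|\pa_tJ-\alpha\pa_X\Om\|_{-3}\les\tau^{-1}\|Z\|_0 .
\]
Therefore
\[
\frac d{dt}\cC\ge\frac2\tau\big(\|J_{\ne}\|_0^2-\|\Om_{\ne}\|_0^2\big)-|\dot\lm|\,\|\Lambda^{\frac12}Z\|_0^2-C\tau^{-2}\|Z\|_3^2 .
\]
We subtract this from \eqref{low}, and use \eqref{interp} and $|\cC|/\tau\les\tau^{-2}\cE$:
\[
\frac d{dt}(\cE-\cC)+c\mu H_0^2\le\frac2\tau(\cE-\cC)+C\tau^{-\frac32}(\cE-\cC+\eps^2).
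\]
Gr\"onwall's lemma bounds the left side of \eqref{amp} by $C\eps^2\tau^2$, and $\tau\les N(t)$ in this range.

\noindent{\bf Case 3: $\tau\ge\tau_1$.} By \eqref{mix},
\[
\frac4\tau\|J_{\ne}\|_0^2\les\tau^{-3}H_0^2+\tau^{-5}\|Z\|_3^2\le C_1^{-3}\mu H_0^2+\tau^{-2}\|Z\|^2_3 .
\]
For $C_1$ large the first term is absorbed in \eqref{low}, and the second is bounded by \eqref{interp}. Since $\tau^{-3/2}$ is integrable, the bound $C\eps^2\mu^{-2/3}$ reached at $\tau=\tau_1$ persists. This proves \eqref{amp}.

\subsection{Decay of the current density}
Let $w=\|J_{\ne}\|_{-3}$. By \eqref{red} and \eqref{rem}, $\|\pa_tJ-\mu\Delta_tJ\|_{-3}\les\|Z\|_0$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\[
\tau^2w^2\le2\|pJ_{\ne}\|_{-3}^2+2\|J_{\ne}\|^2_{-2},\qquad\|J_{\ne}\|_{-2}^2\le w\|Z\|_0 .
\]
The operator $\Delta_t$ preserves each $X$-mode, so \eqref{coer} and \eqref{amp} give
\[
\frac12\frac d{dt}w^2+\frac\mu8\tau^2w^2\le C\eps N(t)\,w .
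\]
Since $N$ is nondecreasing and $\int_{t'}^t(1+t'')^2dt''\ge\frac13\tau^2(t-t')$, we conclude that
\[
w(t)\les\eps e^{-\mu\tau^2t/24}+\eps N(t)\int_0^te^{-\mu\tau^2(t-t')/24}dt'\les\frac{\eps N(t)}{\mu\tau^2}.
\]
Together with \eqref{amp}, this proves Proposition \ref{prop-main}.\qed

\appendix
\section{Properties of the multipliers}\label{appA}
We prove Lemma \ref{lem-mult}. A prime on a symbol means evaluation at $\xi'$, and a double prime evaluation at $\xi''$.

\smallskip\noindent{\bf Step 1: elementary bounds.}
The triangle inequality gives $\tau|k|\le p+|\eta|$ and $|\xi|\le p+t|k|=pm$. Also $\tau|k|\le p+t|k|$. For $k\ne0$ we have $m\le2+|\eta|/p$ and $p\ge d(t,|\eta|)$. So $m\le M$ if $|\eta|\ge|k|$, and $m\le3\le M$ otherwise. This proves \eqref{basic}.

The function $d$ is at least $1$ and is $1$-Lipschitz in $z$, so
\begin{equation}\label{dtemp}
d(t,z')\le(1+|z-z'|)\,d(t,z).
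\end{equation}
Hence $M(\xi)\les\la\xi-\xi'\ra^2M(\xi')$. For fixed $k$, the same argument applies to $1+p$, and to $p$ if $k\ne0$. So $1+p$ and $m$ are $Y$-tempered. As a function of $|\xi|$, the symbol $\Lambda$ is increasing, concave and zero at the origin, hence subadditive. Since $|\dot\lm|\les1/\tau\le\rho$, it follows that $\rho$ is tempered.

\smallskip\noindent{\bf Step 2: proof of \eqref{ratio}.}
The set $\{\zeta\ge0:d(t,\zeta)<r\}$ is covered by the intervals $|\zeta-lt|<r-l$ with $1\le l<r$. Their total length is at most $r^2$. For an interval $I\subset[0,\infty)$ we thus have
\begin{equation}\label{holder}
\int_I\frac{d\zeta}{d(t,\zeta)}\le\int_0^\infty\min\{|I|,r^2\}\frac{dr}{r^2}=2|I|^{\frac12}.
\end{equation}
In particular $|W-W'|\le2|\xi''|^{1/2}$. If $|\xi''|\le|\xi'|$, then $|\xi|^{1/2}\le|\xi'|^{1/2}+\frac12|\xi''|^{1/2}$. Since $\Lambda$ is subadditive and $\frac{36}2+16=34$, \eqref{ratio} follows.

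\smallskip\noindent{\bf Step 3: proof of \eqref{dtA}.}
If $l$ attains the minimum in $d(t,z)$, then $|\pa_td|\le l\le d$ and $\tau l\le d+z$. Hence $|\pa_td|/d\le M/\tau$, and $|\pa_tM|\le M^2/\tau$. Also $|\pa_tm|\le m|k|/p\le mM/\tau$. So $|\pa_t\log n|\le\rho$ in both cases. Next we show that
\begin{equation}\label{dtW}
\pa_tW+\frac M\tau\le\frac{2W+4}\tau .
\end{equation}
For $t\le1$ we have $z\le d$, so $M\le4$; and $|\pa_td|\le d$ gives $\pa_tW\le W\le2W/\tau$. For $t\ge1$ we rescale:
\[
\frac Wt=\int_0^{z/t}\frac{d\zeta}{d(t,t\zeta)},\qquad d(t,t\zeta)=\min_{l\ge1}(l+t|\zeta-l|).
\]
The integrand is nonincreasing in $t$, so $\pa_t(W/t)\le-z/(t^2d(t,z))$. That is, $t\pa_tW\le W-(M-3)$, and \eqref{dtW} follows.

If $z\le\tau/2$, then $W\le1$, because $d(t,\zeta)\ge\tau-\zeta$. If $z\ge\tau/2$, then \eqref{holder} gives $W\le2z^{1/2}\le4\tau^{-\beta}z^{1/2+\beta}$. Now $z^{1/2+2\beta}\le1+\Lambda$ and $|\dot\lm|=\gamma\beta\tau^{-1-\beta}$. By Young's inequality, in both cases
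\[
\frac{16W}\tau\le\frac12|\dot\lm|\Lambda+\frac C\tau .
\]
With \eqref{dtW} this yields $\pa_t\log A=-|\dot\lm|\Lambda+8\pa_tW\le-8\rho+C/\tau$, which proves \eqref{dtA}.

\smallskip\noindent{\bf Step 4: proof of \eqref{comm}.}
An increasing concave function $\phi$ with $\phi(0)=0$ satisfies $x'|\phi(x)-\phi(x')|\le\phi(x')|x-x'|$. We apply this to $\Lambda$ and to $|\xi|^{1/2}\le1+\Lambda$. By \eqref{dtemp} we also have $|W-W'|\le\la\xi''\ra^2/d'$, while $|\xi'|\le2z'$. Since $|A-A'|\le|\log A-\log A'|\max\{A,A'\}$, \eqref{ratio} gives
\begin{equation}\label{commA}
\begin{split}
|\xi'||A-A'|&\les(\Lambda'+M')A'\la\xi''\ra^2\Gamma'',\\
|\xi'||\cA-\cA'|&\les(1+\Lambda')\cA'\la\xi''\ra\Gamma''.
\end{split}
\end{equation}
For $M$, again by \eqref{dtemp},
\[
|\xi'||M-M'|\le2z'\,\frac{|\xi''|}d\Big(1+\frac{z'}{d'}\Big)\le2\la\xi''\ra^2(M')^2 .
\]
For $m$, note that $\big||k|p'-|k'|p\big|\le|k\eta'-k'\eta|\le|\xi||\xi''|$. With \eqref{basic} this gives
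\[
|\xi'||m-m'|\le t|\xi''|\,\frac{|\xi|}p\,\frac{|\xi'|}{p'}\le t|\xi''|\,mm'\les\tau\la\xi''\ra^3M'm' .
\]
Write $nA-n'A'=(n-n')A+n'(A-A')$. Since $\tau M+\Lambda\les\tau^2\rho$, these bounds and \eqref{ratio} prove \eqref{comm}.

\smallskip\noindent{\bf Step 5: proof of \eqref{sep}.}
Here $k\ne k''$. If neither is zero, then $p,p''\ge1$ and
\[
t\le|k-k''|\,t\le p+p''+|\eta'|\le2\la\xi'\ra\max\{p,p''\}.
\]
Since $|k|\le\la k''\ra\la\xi'\ra$, it follows that $\min\{m,m''\}\les\la k''\ra\la\xi'\ra^2$. This also holds if $kk''=0$, when the minimum is $1$. On the other hand, $\max\{m,m''\}\les\la\xi'\ra^2M(\xi)$ by Step 1. Multiplying the two bounds gives \eqref{sep}.\qed

\section{Gevrey spaces}\label{appB}
We use one classical qualitative fact, namely that Gevrey classes are closed under composition (by Fa\`a di Bruno's formula) and under inversion \cite{Kom79}. In the present norms it reads as follows. Let $\phi$ be a diffeomorphism of $\mathbb T\times\mathbb R$ with $\|\phi-\mathrm{id}\|_{\cG^\lm}\le L$ and $\det\nabla\phi\ge1/L$. Then $f\mapsto f\circ\phi^{\pm1}$ is bounded from $\cG^\lm$ to $\cG^{\lm_*}$, where $\lm_*>0$ and the bound depend only on $s,\lm,L$. The linear shear $(x,y)\mapsto(x\pm ty,y)$ maps $\cG^\lm$ to $\cG^{\lm/\tau^s}$.

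It follows that, for a Gevrey solution with $\|\theta\|_{L^\infty}<\frac12$, the unknowns of Section 2 and their time derivatives are locally bounded in some $\cG^{\lm_*}$. Since $\frac12+2\beta<s$, for $R<\infty$ all the norms used above are finite, and the energies are locally Lipschitz in time.

The two lemmas below rest on the usual Gevrey energy inequality (compare \cite{LO97}). Let $|\cdot|_\ell$ and $(\cdot,\cdot)_\ell$ denote $\|\cdot\|_0$ and $\la\cdot,\cdot\ra_0$ with $\lm(t)$ replaced by $\ell\in[0,\lm_0]$. For any vector field $v$,
\begin{equation}\label{T}
|(v\cdot\nabla f_1,f_2)_\ell+(v\cdot\nabla f_2,f_1)_\ell|\les|v|_\ell\,\big|(1+\Lambda)^{\frac12}(f_1,f_2)\big|_\ell^2 .
\end{equation}
To see this, commute $\cA$ past $v\cdot\nabla$ and integrate by parts. The symbol $|\xi'||\cA(\xi)-\cA(\xi')|$ of the commutator is bounded by \eqref{commA} if $|\xi''|\le|\xi'|$, and by $2\cA(\xi'')|\xi'|\Gamma(\xi')$ otherwise. Since $1+\Lambda$ is tempered, \eqref{T} follows from Young's inequality and \eqref{L1}.

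\begin{lem}[Composition]\label{lem-comp}
If $\|v\|_{\cG^{\lm'+\gamma}}$ is sufficiently small, then
\[
\|f\circ(\mathrm{id}+v)^{-1}\|_{\cG^{\lm'}}\les\|f\|_{\cG^{\lm'+\gamma}} .
\]
\end{lem}
\begin{proof}
For $0\le r\le1$ the map $\phi_r=\mathrm{id}+rv$ is a diffeomorphism. Both $v_r=v\circ\phi_r^{-1}$ and $f_r=f\circ\phi_r^{-1}$ solve $\pa_rw+v_r\cdot\nabla w=0$, and their norms are finite for $R<\infty$. With $\ell=\lm'+\frac12(1-r)\gamma$, \eqref{T} gives
\[
\frac d{dr}|w|_\ell^2\le(C|v_r|_\ell-\gamma)\,|\Lambda^{\frac12}w|^2_\ell+C|v_r|_\ell|w|_\ell^2 .
\]
At $r=0$ we have $|w|_\ell\les\|w\|_{\cG^{\lm'+\gamma}}$. Taking $w=v_r$, a continuity argument shows that $C|v_r|_\ell\le\gamma$ on $[0,1]$. Now take $w=f_r$ and let $R\to\infty$.
\end{proof}

\begin{lem}[Local existence]\label{lem-local}
Let $0<\lm\le\lm_0$. Divergence-free data with $\|(u,b)\|_{\cG^\lm}\le L$ give rise to a unique Gevrey solution of \eqref{pMHD}, on a time interval whose length depends only on $\lm$, $L$ and the fixed parameters.
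\end{lem}
\begin{proof}
This is the standard Friedrichs argument. In the variables $(x-ty,y)$ the terms $y\pa_x$ disappear and $\nabla$ becomes $\nabla_L$. Truncate the system to $|\xi|\le n$, and let $w=(u,b)$ and $\ell=\frac\lm2-C_2t$. In the energy identity the pressure and the terms with $\alpha$ drop out, and the resistive term has a good sign. For $t\le\min\{1,\lm/(4C_2)\}$, \eqref{T} gives, uniformly in $n$ and $R$,
\[
\frac d{dt}|w|^2_\ell\le(C|w|_\ell-2C_2)\,|\Lambda^{\frac12}w|_\ell^2+C(1+|w|_\ell)|w|_\ell^2 .
\]
For $C_2=C_2(\lm,L)$ large, this bounds $w$ in $\cG^{\lm/4}$ on a time interval independent of $n$. The $L^2$ estimate for differences gives convergence as $n\to\infty$, and also uniqueness. The equations then give $C^1$ regularity in time with a smaller radius.
\end{proof}

\end{document}
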